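\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Higher M\"obius inequalities and $h$-vectors of Cohen-Macaulay posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\kk{{\mathbf k}}
\def\aA{{\mathcal A}}
\def\bb{{\mathbf b}}
\def\vv{{\mathbf v}}
\def\FF{{\mathbb F}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
We prove a sequence of inequalities, one for each rank, for the M\"obius
function of any Cohen-Macaulay poset whose principal order ideals are lattices.
Lower Eulerian posets of this kind also satisfy a dual sequence, which starts
with an inequality of Athanasiadis. The main application is the $q$-analogue of
Stanley's nonnegativity theorem: every Cohen-Macaulay $q$-poset has a
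nonnegative $h$-vector. This determines all linear inequalities among the face
numbers of these posets. We also obtain nonlinear inequalities of Macaulay type
for all Cohen-Macaulay meet-semilattices and an extension of the Novik-Swartz
inequalities for Buchsbaum complexes. The proofs use no face ring.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Throughout, $P$ is a finite graded poset of rank $d \ge 1$ with minimum element
$\hat{0}$ and rank function $\rho$, and $\mu$ is the M\"obius function of the
poset $P \cup \{\hat{1}\}$, where $\hat{1}$ is a new maximum element (see
\cite[Chapter 3]{StaEC1} and Section \ref{sec:pre} for terminology). We call $P$
a \emph{local lattice} if $[\hat{0}, x]$ is a lattice for every $x \in P$.
Meet-semilattices, simplicial posets and cubical posets have this property. Let
$\alpha(x)$ be the number of atoms in $[\hat{0}, x]$ and let $\alpha_i$ be the
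least value of $\alpha$ on elements of rank $i$. For $0 \le k \le d$ we set
\[
  \pi_k(y) \ = \ (y - \alpha_d)(y - \alpha_{d-1}) \cdots (y - \alpha_{d-k+1})
\]
and
\[
  \eta_k(P) \ = \ - \sum_{x \in P} \mu(x, \hat{1}) \, \pi_k(\alpha(x)),
  \qquad
  \eta^*_k(P) \ = \ (-1)^d \sum_{x \in P} \mu(\hat{0}, x) \, \pi_k(\alpha(x)).
\]
Our main result shows that these numbers behave like the entries of an
$h$-vector.

\begin{theorem} \label{thm:main}
Let $P$ be a local lattice of rank $d$ which is Cohen-Macaulay over some field.
\begin{itemize}
\item[{\rm (i)}] We have $\eta_k(P) \ge 0$ for $0 \le k \le d$.
\item[{\rm (ii)}] If $P$ is lower Eulerian, then $\eta^*_k(P) \ge 0$ for
  $0 \le k \le d$.
\item[{\rm (iii)}] If $P$ is a meet-semilattice with $n$ atoms, then for
  $1 \le k \le d-1$,
  \[
    \eta_{k+1}(P) \ \le \ \eta_k(P) \cdot \min \left\{ n - \alpha_{d-k}, \ \,
    \eta_k(P)^{1/k} + \alpha_d - \alpha_{d-k} \right\}.
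  \]
\end{itemize}
\end{theorem}

The theorem is motivated by Stanley's results \cite{Sta75, Sta77, Sta91} that
the $h$-vector of a Cohen-Macaulay simplicial poset is nonnegative and, in the
case of a simplicial complex, satisfies Macaulay's inequalities. Their proofs
rest on the face ring. A recurring difficulty in $f$-vector theory is to obtain
such results when the cells are not simplices and no suitable ring is available.
One inequality of this kind was found by Athanasiadis \cite[Theorem 1.1]{Ath12},
who showed that
\begin{equation} \label{eq:ath}
  \sum_{\rho(v) = 1} |\mu(v, \hat{1})| \ \ge \ \alpha_d \,
  |\mu(\hat{0}, \hat{1})|
\end{equation}
for lower Eulerian Cohen-Macaulay posets. This is the inequality
$\eta^*_1(P) \ge 0$ (for $k = 1$ our proof does not use the lattice hypothesis
either). For simplicial posets we have $\eta_k(P) = k! \, h_k(P)$, so
Theorem \ref{thm:main} contains Stanley's nonnegativity theorem as well.

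Our principal application concerns posets whose cells are finite projective
spaces. Let $q$ be a prime power and let $B_n(q)$ be the lattice of subspaces of
$\FF_q^n$. We say that $P$ is a \emph{$q$-poset} if
$[\hat{0}, x] \cong B_{\rho(x)}(q)$ for all $x \in P$. This $q$-analogue of a
simplicial poset goes back to Rota \cite{Ro71} and was studied by Alder
\cite{Al10}. Examples include pure complexes of subspaces of $\FF_q^n$ and, for
prime $q$, the poset of elementary abelian $q$-subgroups of a finite group,
whenever it is graded. Quillen \cite{Qu78} showed that the latter is
Cohen-Macaulay for several families of groups.

Alder asked for a notion of $h$-vector for $q$-posets. Br\"and\'en and Saud Maia
Leite \cite[Section 7]{BS24} supplied one, which can be defined by
\begin{equation} \label{eq:qh}
  \sum_{j=0}^d f_{j-1}(P) \, t^j \ = \ \sum_{k=0}^d h_k(P) \,
  \sum_{j=k}^d q^{k(d-j)} \qbin{d-k}{j-k} \, t^j .
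\end{equation}
Here $f_{j-1}(P)$ counts the elements of rank $j$, and $[k]$, $[k]!$ and
$\qbin{n}{k}$ are the usual $q$-integers, $q$-factorials and Gaussian
coefficients. They proved that this vector is nonnegative for shellable
$q$-posets. To our knowledge, the Cohen-Macaulay case has remained open.

\begin{corollary} \label{cor:q}
Every Cohen-Macaulay $q$-poset $P$ of rank $d$ satisfies $h_0(P) = 1$ and
$h_k(P) \ge 0$ for all $k$. Conversely, every vector $(1, h_1, \dots, h_d)$ of
nonnegative integers is the $h$-vector of such a poset.
\end{corollary}

Thus these conditions describe the convex hull of the $f$-vectors of
Cohen-Macaulay $q$-posets of rank $d$. For semilattices we also obtain analogues
of the upper bounds of \cite{Sta75, Sta77}. We write
$c_k = q^{kd - \binom{k+1}{2}} \, [k]!$.

\begin{corollary} \label{cor:macaulay}
Let $P$ be a Cohen-Macaulay $q$-poset of rank $d$ with $n$ atoms which is a
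meet-semilattice, and let $h_k = h_k(P)$. Then
\begin{align*}
  c_k h_k \ &\le \ (n - [d])(n - [d-1]) \cdots (n - [d-k+1])
    && (1 \le k \le d), \\
  c_{k+1} h_{k+1} \ &\le \ c_k h_k \left( (c_k h_k)^{1/k} + q^{d-k} [k] \right)
    && (1 \le k < d).
\end{align*}
For the poset of subspaces of $\FF_q^m$ of dimension at most $d$, the first
inequality is an equality and the ratio of the two sides of the second tends to
$1$ as $m \to \infty$.
\end{corollary}

Nonnegativity holds, more generally, when the cells are perfect matroid designs
with common parameters, such as finite affine spaces (Theorem \ref{thm:design}).
The chain polynomials of all such Cohen-Macaulay posets therefore have only real
roots (Corollary \ref{cor:chain}). We also extend the inequalities of Novik and
Swartz \cite{NS09} for Buchsbaum simplicial posets to all local lattices
(Theorem \ref{thm:buch}).

Inequality (\ref{eq:ath}) was motivated by the conjectured nonnegativity of
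Stanley's toric $h$-vector \cite{Sta87} and of Adin's cubical $h$-vector
\cite{Ad96}. We do not settle these two problems. Section \ref{subsec:cubical}
shows what Theorem \ref{thm:main} gives in the cubical case.

Section \ref{sec:pre} collects background and describes two cochain complexes
attached to a diagram of vector spaces on $P$. Section \ref{sec:complex}
constructs a complex of diagrams which takes over the role of a linear system of
parameters. Section \ref{sec:proof} contains the proof of
Theorem \ref{thm:main}, and Section \ref{sec:app} the applications. The use of
diagram cohomology in the study of Cohen-Macaulay posets goes back to Baclawski
\cite{Ba80} and Yuzvinsky \cite{Yu87}. Products of the form
$\prod_i (\alpha(x) - b_i)$ are familiar from the intersection theorems of
extremal set theory \cite{FW81}.

\section{Preliminaries}
\label{sec:pre}

We refer to \cite{Bj95} for the topology of posets. Homology is taken over a
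field $\kk$. Since Betti numbers do not change under field extensions, we assume
that $\kk$ is infinite.

\subsection{Order complexes}

We write $\Delta(Q)$ for the order complex of a poset $Q$ and set
$\bar{P} = P \smallsetminus \{\hat{0}\}$. By Hall's theorem,
$\mu(x, \hat{1})$ is the reduced Euler characteristic of $\Delta(P_{>x})$.

A simplicial complex is \emph{Cohen-Macaulay} if the link of each face has
reduced homology only in its top dimension. It is \emph{Buchsbaum} if it is pure
and this condition holds for all nonempty faces. We apply these terms to $P$
when $\Delta(\bar{P})$ has the corresponding property. The complex
$\Delta(P_{>x})$ is the link in $\Delta(\bar{P})$ of a maximal chain of
$(\hat{0}, x]$. Hence
\begin{equation} \label{eq:link}
  \widetilde{H}^{j-1} (\Delta(P_{>x})) \ = \ 0 \qquad \text{for }
  j \ne d - \rho(x)
\end{equation}
holds for all $x \in P$ if $P$ is Cohen-Macaulay, and for all $x \ne \hat{0}$ if
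$P$ is Buchsbaum. The poset $P$ is \emph{lower Eulerian} if
$\mu(z, x) = (-1)^{\rho(x) - \rho(z)}$ whenever $z \le x$ in $P$.

\subsection{Local lattices}

Let $\aA$ be the set of atoms of $P$ and let $\aA(x) = \aA \cap [\hat{0}, x]$.
Every element of positive rank covers an element of the preceding rank, so
$0 = \alpha_0 \le \alpha_1 \le \cdots \le \alpha_d$. We denote by $X_m$ the set
of pairs $(\vv, z)$, where $\vv \in \aA^m$ and $z$ is a minimal upper bound in
$P$ of the entries of $\vv$. In particular, $X_0$ has a single element, with
$z = \hat{0}$.

\begin{lemma} \label{lem:join}
Let $P$ be a local lattice and let $x \in P$. The map $(\vv, z) \mapsto \vv$ is
a bijection from $\{(\vv, z) \in X_m : z \le x\}$ to $\aA(x)^m$.
\end{lemma}

\begin{proof}
An element $z \le x$ is a minimal upper bound of $\vv$ in $P$ if and only if it
is one in $[\hat{0}, x]$. In a lattice there is exactly one such element.
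\end{proof}

For a polynomial $p(y)$ we set
\[
  \Lambda_P(p) \ = \ - \sum_{x \in P} \mu(x, \hat{1}) \, p(\alpha(x)),
\]
so that $\eta_k(P) = \Lambda_P(\pi_k)$. The recursion for the M\"obius function
gives
\begin{equation} \label{eq:one}
  - \sum_{x \in P_{\ge z}} \mu(x, \hat{1}) \ = \ 1 \qquad \text{for all }
  z \in P.
\end{equation}
Together with Lemma \ref{lem:join}, this shows that for every local lattice
\begin{equation} \label{eq:moments}
  \Lambda_P(y^m) \ = \ |X_m|.
\end{equation}

\subsection{Diagrams}

A \emph{diagram} $D$ on $P$ consists of finite-dimensional $\kk$-vector spaces
$D(x)$ for $x \in P$ and linear restriction maps $D(x') \to D(x)$ for
$x \le x'$, which form a contravariant functor. For $z \in P$, let $\kk_z$ be
the diagram which has the value $\kk$ on $P_{\ge z}$ and zero elsewhere, with
identity maps between nonzero spaces. We call a diagram \emph{elementary} if it
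is isomorphic to a direct sum of diagrams of the form $\kk_z$.

The standard cochain complex of $D$ is
\[
  C^j(D) \ = \bigoplus_{x_0 < \cdots < x_j} D(x_0),
\]
where the sum ranges over chains of $P$, with differential
\[
  (\delta c)(x_0, \dots, x_{j+1}) \ = \ c(x_1, \dots, x_{j+1})|_{x_0} \, + \,
  \sum_{i=1}^{j+1} (-1)^i \, c(x_0, \dots, \widehat{x_i}, \dots, x_{j+1}).
\]
The space $\Gamma(D) = H^0(C(D))$ consists of the families of elements of the
$D(x)$ which are compatible with restriction.

\begin{lemma} \label{lem:C}
If $D$ is elementary, then $H^j(C(D)) = 0$ for $j \ne 0$.
\end{lemma}

\begin{proof}
The complex $C(\kk_z)$ is the simplicial cochain complex of the cone
$\Delta(P_{\ge z})$.
\end{proof}

\subsection{Lower Eulerian posets}

In this subsection $P$ is lower Eulerian and Cohen-Macaulay. We recall how to
imitate the cellular chain complex of a regular cell complex.

For $z \le x$, let $O(z, x)$ be the space of linear combinations of maximal
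chains of $[z, x]$ which become zero when the element of rank $r$ is deleted
from each chain, for every $r$ with $\rho(z) < r < \rho(x)$. For $z < x$ this is
the top reduced homology of the open interval $(z, x)$. In all cases it has
dimension $|\mu(z, x)| = 1$.

Every maximal chain has a nonzero coefficient in a generator of $O(z, x)$.
Indeed, intervals of rank two have exactly two interior elements, so two maximal
chains which differ in one element have opposite coefficients. By the
Cohen-Macaulay property, any two maximal chains of $[z, x]$ are connected by a
sequence of such changes.

Deleting the top element of each chain defines a map $\partial$ from $O(z, x')$
to the sum of the spaces $O(z, x)$ with $x \ge z$ covered by $x'$, and
$\partial^2 = 0$. For a diagram $D$ we therefore get a cochain complex
\[
  O^j(D) \ = \bigoplus_{\rho(x) = d - j} O(\hat{0}, x) \otimes D(x),
\]
whose differential is $\partial$ tensored with the restriction maps.

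\begin{lemma} \label{lem:O}
If $D$ is elementary, then $H^j(O(D)) = 0$ for $j \ne 0$.
\end{lemma}

\begin{proof}
We may take $D = \kk_z$. Fix a maximal chain $\gamma$ of $[\hat{0}, z]$. For
$x \ge z$, define $O(\hat{0}, x) \to O(z, x)$ by retaining only the chains which
begin with $\gamma$ and removing their elements smaller than $z$. This map is
nonzero, hence bijective. These maps identify $O(\kk_z)$ with the complex
$(\bigoplus_{x \ge z} O(z, x), \partial)$.

Now filter the augmented chain complex of $\Delta(P_{>z})$ by the rank of the
largest element of a chain, assigning $z$ to the empty chain. The summand of the
associated graded complex which belongs to $x$ has homology $O(z, x)$,
concentrated in degree $\rho(x) - \rho(z) - 1$. As for cellular homology, it
follows that $(\bigoplus_{x \ge z} O(z, x), \partial)$ computes the reduced
homology of $\Delta(P_{>z})$. By (\ref{eq:link}), it is exact except at the term
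with $\rho(x) = d$.
\end{proof}

\section{An interpolation complex}
\label{sec:complex}

Let $P$ be a local lattice. We identify $\aA$ with a subset of $\kk$. Let $F$ be
the diagram for which $F(x)$ is the space of functions $\aA(x) \to \kk$, with
the obvious restriction maps. Let $W_b$ be the space of polynomials in one
variable over $\kk$ of degree less than $b$, regarded also as a constant
diagram. Evaluation of polynomials gives a two-term complex of diagrams
\[
  E_b \ = \ (W_b \longrightarrow F),
\]
which we place in degrees $-1$ and $0$. We fix $0 \le k \le d$ and form the
tensor product, taken separately at each element of $P$,
\[
  E \ = \ E_{\alpha_d} \otimes E_{\alpha_{d-1}} \otimes \cdots \otimes
  E_{\alpha_{d-k+1}}.
\]
This is a complex of diagrams $E^s$, with $-k \le s \le 0$, and
\begin{equation} \label{eq:euler}
  \sum_s (-1)^s \dim E^s(x) \ = \ \pi_k(\alpha(x)).
\end{equation}
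The next two lemmas will bound cohomology from opposite sides.

\begin{lemma} \label{lem:terms}
Each diagram $E^s$ is elementary.
\end{lemma}

\begin{proof}
The diagram $E^s$ is a direct sum of copies of $F^{\otimes m}$, where
$m = k + s$. The space $F^{\otimes m}(x)$ has a basis consisting of the
indicator functions of the tuples $\vv \in \aA(x)^m$. A restriction map sends
such a function to the indicator function of the same tuple if that tuple is
still present, and to zero otherwise. Lemma \ref{lem:join} therefore gives
$F^{\otimes m} \cong \bigoplus_{(\vv, z) \in X_m} \kk_z$.
\end{proof}

\begin{lemma} \label{lem:stalks}
For every $x \in P$ we have $H^s(E(x)) = 0$ for $s < \rho(x) - d$.
\end{lemma}

\begin{proof}
If $i \le \rho(x)$, then $\alpha_i \le \alpha(x)$. A nonzero polynomial of
degree less than $\alpha_i$ then cannot vanish on $\aA(x)$, so
$E_{\alpha_i}(x)$ has cohomology only in degree zero. Thus at most
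$d - \rho(x)$ of the factors of $E(x)$ have cohomology in degree $-1$. The claim
follows from the K\"unneth formula.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Since $\eta_0(P) = 1$ by (\ref{eq:one}), part (i) is contained in the following
statement. We write $\beta_i = \dim \widetilde{H}^i(\Delta(\bar{P}))$.

\begin{theorem} \label{thm:buch}
Let $P$ be a Buchsbaum local lattice of rank $d$ and let $1 \le k \le d$. Then
\[
  \eta_k(P) \ \ge \ \alpha_d \, \alpha_{d-1} \cdots \alpha_{d-k+1} \,
  \sum_{i=0}^{k-1} (-1)^{k-1-i} \beta_i .
\]
If $P$ is Cohen-Macaulay, then $\eta_k(P)$ is the dimension of the cokernel of
the map $\Gamma(E^{-1}) \to \Gamma(E^0)$.
\end{theorem}

\begin{proof}
Let $T$ be the total complex of the double complex $C^j(E^s)$, in which this
term has degree $j + s$. By Lemmas \ref{lem:C} and \ref{lem:terms}, $T$ has the
same cohomology as the complex
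\begin{equation} \label{eq:sections}
  0 \longrightarrow \Gamma(E^{-k}) \longrightarrow \cdots \longrightarrow
  \Gamma(E^{-1}) \longrightarrow \Gamma(E^0) \longrightarrow 0 .
\end{equation}
In particular, $H^i(T) = 0$ for $i > 0$.

Let $T_r \subseteq T$ consist of the cochains supported on chains
$x_0 < \cdots < x_j$ with $\rho(x_0) \le r$. The formula for $\delta$ shows that
$0 = T_{-1} \subseteq T_0 \subseteq \cdots \subseteq T_d = T$ are subcomplexes.
Its first term disappears in $T_r / T_{r-1}$. Hence this quotient is the direct
sum, over the elements $x$ of rank $r$, of the tensor product of $E(x)$ with the
augmented cochain complex of $\Delta(P_{>x})$, shifted by one. Thus
\begin{equation} \label{eq:graded}
  H^i(T_r / T_{r-1}) \ \cong \ \bigoplus_{\rho(x) = r} \ \bigoplus_{j + s = i}
  \widetilde{H}^{j-1}(\Delta(P_{>x})) \otimes H^s(E(x)).
\end{equation}
Taking Euler characteristics and using Hall's theorem and (\ref{eq:euler}), we
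find that
\begin{equation} \label{eq:chiT}
  \eta_k(P) \ = \ \sum_{i \le 0} (-1)^i \dim H^i(T).
\end{equation}

Suppose that $r \ge 1$. A nonzero summand in (\ref{eq:graded}) has $j = d - r$
by (\ref{eq:link}) and $s \ge r - d$ by Lemma \ref{lem:stalks}. Therefore
$T / T_0$ has no cohomology in negative degrees. By the long exact sequence, the
map $H^i(T_0) \to H^i(T)$ is bijective for $i < 0$ and injective for $i = 0$.

Since $F(\hat{0}) = 0$, the complex $E(\hat{0})$ consists of the single space
$W = W_{\alpha_d} \otimes \cdots \otimes W_{\alpha_{d-k+1}}$ in degree $-k$.
Hence
\[
  H^i(T_0) \ \cong \ \widetilde{H}^{i+k-1}(\Delta(\bar{P})) \otimes W ,
\]
and substitution in (\ref{eq:chiT}) gives the inequality. If $P$ is
Cohen-Macaulay, then these spaces vanish for $i < 0$, because $k \le d$. In that
case $\eta_k(P) = \dim H^0(T)$, and (\ref{eq:sections}) identifies $H^0(T)$ with
the stated cokernel.
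\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Let $T'$ be the total complex of the double complex $O^j(E^s)$. By Lemmas
\ref{lem:O} and \ref{lem:terms}, it has no cohomology in positive degrees.

The summands with $\rho(x) \le r$ form a subcomplex of $T'$ for each $r$. The
successive quotients are direct sums of the complexes
$O(\hat{0}, x) \otimes E(x)$, with $E^s(x)$ placed in degree $d - \rho(x) + s$.
By Lemma \ref{lem:stalks} these have no cohomology in negative degrees, and so
neither does $T'$. Computing the Euler characteristic with (\ref{eq:euler})
gives
\[
  \eta^*_k(P) \ = \ \sum_{x \in P} (-1)^{d - \rho(x)} \, \pi_k(\alpha(x))
  \ = \ \dim H^0(T') \ \ge \ 0. \qedhere
\]
\end{proof}

For the last part, let $P$ be a meet-semilattice with $n$ atoms. A tuple of
atoms now has at most one minimal upper bound, so we may regard $X_m$ as a
subset of $\aA^m$. Then $\Gamma(F^{\otimes m})$ is the space of functions on
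$X_m$.

Let $V$ be the space of functions on $\aA$, so that
$W_0 \subset W_1 \subset \cdots \subset W_n = V$. We view $V^{\otimes m}$ as the
space of functions on $\aA^m$. For a sequence $\bb = (b_1, \dots, b_m)$ of
integers in $[0, n]$, let $I(\bb) \subseteq V^{\otimes m}$ be the sum of the
space of functions vanishing on $X_m$ and the spaces
\[
  V^{\otimes (i-1)} \otimes W_{b_i} \otimes V^{\otimes (m-i)}, \qquad
  1 \le i \le m.
\]
Set $M(\bb) = V^{\otimes m} / I(\bb)$ and $\nu(\bb) = \dim M(\bb)$. The function
$\nu$ is symmetric and weakly decreasing in each argument. If $P$ is
Cohen-Macaulay, then Theorem \ref{thm:buch} says that
\begin{equation} \label{eq:nu}
  \eta_k(P) \ = \ \nu(\alpha_d, \alpha_{d-1}, \dots, \alpha_{d-k+1}).
\end{equation}

Let $\bb^{(i)}$ be obtained from $\bb$ by deleting the $i$th entry. Deleting an
entry from a tuple in $X_m$ gives a tuple in $X_{m-1}$. Consequently,
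\begin{equation} \label{eq:insert}
  I(\bb^{(i)}) \otimes V \ \subseteq \ I(\bb),
\end{equation}
where the factor $V$ is inserted in the $i$th position.

\begin{lemma} \label{lem:nu}
With this notation:
\begin{itemize}
\item[{\rm (a)}] $\nu(\bb, c) \le \nu(\bb, c') + (c' - c) \, \nu(\bb)$ for
  $0 \le c \le c' \le n$.
\item[{\rm (b)}] $\nu(\bb)^{m-1} \le \prod_{i=1}^m \nu(\bb^{(i)})$ for
  $m \ge 2$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{eq:insert}), the kernel of the surjection $M(\bb, c) \to M(\bb, c')$ is
a quotient of $M(\bb) \otimes (W_{c'} / W_c)$. This proves (a).

For (b), order $\aA$ linearly and order tuples lexicographically. Call
$\vv \in \aA^m$ \emph{standard} for $\bb$ if its indicator function is not
congruent modulo $I(\bb)$ to a linear combination of indicator functions of
smaller tuples. The standard tuples give a basis of $M(\bb)$.

Inserting a fixed atom in a fixed position preserves the lexicographic order.
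Hence (\ref{eq:insert}) shows that deleting the $i$th entry from a tuple which
is standard for $\bb$ leaves a tuple which is standard for $\bb^{(i)}$. The
Loomis-Whitney inequality \cite{LW49} states that for $S \subseteq \aA^m$, the
number $|S|^{m-1}$ is at most the product of the cardinalities of the $m$ images
of $S$ under deletion of one coordinate. Applying it to the set of standard
tuples proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Let $\bb = (\alpha_d, \dots, \alpha_{d-k+1})$. By (\ref{eq:nu}) and
Lemma \ref{lem:nu} (a),
\[
  \eta_{k+1}(P) \ \le \ \nu(\bb, c') + (c' - \alpha_{d-k}) \, \eta_k(P)
  \qquad \text{for } \alpha_{d-k} \le c' \le n.
\]
Since $\nu(\bb, n) = 0$, the choice $c' = n$ gives the first bound.

For the second, take $c' = \alpha_d$. Deleting any entry of $(\bb, \alpha_d)$
leaves a rearrangement of a sequence which is entrywise at least $\bb$. Thus
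Lemma \ref{lem:nu} (b) gives $\nu(\bb, \alpha_d)^k \le \eta_k(P)^{k+1}$, as
required.
\end{proof}

\section{Applications}
\label{sec:app}

We now express the numbers $\eta_k(P)$ in terms of face numbers and deduce
Corollaries \ref{cor:q} and \ref{cor:macaulay}.

\subsection{Design posets}

We call $P$ a \emph{design poset} if every interval $[\hat{0}, x]$ is a
geometric lattice and $\alpha(x)$ depends only on $\rho(x)$. The intervals are
then lattices of flats of perfect matroid designs, and
$\alpha_0 < \alpha_1 < \cdots < \alpha_d$. Examples are simplicial posets
($\alpha_i = i$), $q$-posets ($\alpha_i = [i]$) and posets whose cells are
affine spaces over $\FF_q$ ($\alpha_i = q^{i-1}$ for $i \ge 1$).

Let $N_j(y) = \prod_{i=0}^{j-1} (y - \alpha_i)$. Below an element of rank $n$
there are $N_j(\alpha_n)$ sequences of $j$ independent atoms. Hence there are
\[
  r_{n,j} \ = \ N_j(\alpha_n) / N_j(\alpha_j)
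\]
elements of rank $j$ below it.

We recall the construction of \cite{BS24}. A family of monic polynomials
$R_{n,k}(t)$ of degree $n$, for $0 \le k \le n \le d$, \emph{resolves} the
matrix $(r_{n,j})$ if $R_{n,0}(t) = \sum_j r_{n,j} t^j$, each $R_{n,k}(t)$ is
divisible by $t^k$, and
\begin{equation} \label{eq:resolve}
  R_{n+1,k}(t) \ = \ R_{n+1,k+1}(t) + \lambda_{n,k} \, R_{n,k}(t)
  \qquad (0 \le k \le n < d)
\end{equation}
for some numbers $\lambda_{n,k} \ge 0$. There is at most one such family with
all $\lambda_{n,k}$ positive \cite[Remark 2.8]{BS24}, and we construct it below.
The \emph{$h$-vector} of $P$ is defined by
\[
  f_P(t) \ := \ \sum_{j=0}^d f_{j-1}(P) \, t^j \ = \
  \sum_{k=0}^d h_k(P) \, R_{d,k}(t).
\]
For simplicial posets $R_{n,k}(t) = t^k (1+t)^{n-k}$, which gives the usual
$h$-vector. We set $c_{n,k} = \prod_{i=1}^k (\alpha_n - \alpha_{n-i})$.

\begin{theorem} \label{thm:design}
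Every design poset $P$ of rank $d$ satisfies $\eta_k(P) = c_{d,k} \, h_k(P)$ for
$0 \le k \le d$. In particular, Cohen-Macaulay design posets have nonnegative
$h$-vectors.
\end{theorem}

\begin{proof}
Define a nondegenerate pairing between real polynomials in $t$ and in $y$, both
of degree at most $d$, by
$\langle t^j, N_i \rangle = \delta_{ij} N_j(\alpha_j)$. We have
\[
  \Big\langle \sum_j r_{n,j} t^j, \, p \Big\rangle \ = \ p(\alpha_n)
  \qquad \text{and} \qquad
  \langle f_P, p \rangle \ = \ \Lambda_P(p).
\]
It suffices to check both identities for $p = N_j$. The first is then the
formula for $r_{n,j}$, and the second follows from that formula and
(\ref{eq:one}).

Let $p[\,\cdot\,]$ denote divided differences of $p$, and define $R_{n,k}(t)$ by
\[
  \langle R_{n,k}, p \rangle \ = \ c_{n,k} \; p[\alpha_{n-k}, \dots, \alpha_n].
\]
The right-hand side vanishes for $p = N_j$ if $j < k$ or $j > n$, and it equals
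$N_n(\alpha_n)$ for $p = N_n$. Hence $R_{n,k}(t)$ is monic of degree $n$ and
divisible by $t^k$. Moreover, $R_{n,0}(t) = \sum_j r_{n,j} t^j$. Multiplying the
recursion
\[
  p[\alpha_{n+1-k}, \dots, \alpha_{n+1}] \ = \
  (\alpha_{n+1} - \alpha_{n-k}) \, p[\alpha_{n-k}, \dots, \alpha_{n+1}] \, + \,
  p[\alpha_{n-k}, \dots, \alpha_n]
\]
by $c_{n+1,k}$ gives (\ref{eq:resolve}) with
$\lambda_{n,k} = c_{n+1,k} / c_{n,k} > 0$. So these are the resolving
polynomials.

The polynomial $\pi_k$ is monic of degree $k$ and vanishes at
$\alpha_{d-k+1}, \dots, \alpha_d$. Therefore
$\pi_k[\alpha_{d-j}, \dots, \alpha_d] = \delta_{jk}$, and
$\eta_k(P) = \langle f_P, \pi_k \rangle = c_{d,k} \, h_k(P)$. The last assertion
follows from Theorem \ref{thm:main} (i).
\end{proof}

The \emph{chain polynomial} of a poset is the sum of $t^{|\gamma|}$ over all of
its chains $\gamma$. The simplicial case of the next statement is due to Brenti
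and Welker \cite{BW08}, and the case of shellable $q$-posets to Br\"and\'en and
Saud Maia Leite \cite{BS24}.

\begin{corollary} \label{cor:chain}
The chain polynomial of every Cohen-Macaulay design poset has only real roots.
\end{corollary}

\begin{proof}
Let $\mathcal{E}$ be the linear operator with $\mathcal{E}(1) = 1$ and
$\mathcal{E}(t^n) = t \sum_{j < n} r_{n,j} \, \mathcal{E}(t^j)$ for $n \ge 1$.
Sorting the chains of $\bar{P}$ by their largest element shows that the chain
polynomial of $P$ is $(1+t) \, \mathcal{E}(f_P)$. By
\cite[Theorems 2.6 and 3.6 and Lemma 3.1]{BS24}, the polynomials
$\mathcal{E}(R_{d,k})$ form an interlacing sequence, so their nonnegative linear
combinations have only real roots. Now apply Theorem \ref{thm:design}.
\end{proof}

\subsection{The $h$-vector of a $q$-poset}

For $q$-posets, the $q$-Pascal rule shows that the polynomials
\[
  R_{n,k}(t) \ = \ \sum_{j=k}^n q^{k(n-j)} \qbin{n-k}{j-k} \, t^j
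\]
satisfy (\ref{eq:resolve}) with $\lambda_{n,k} = q^k$. Thus the $h$-vector above
is the one in (\ref{eq:qh}). Since $[d] - [d-i] = q^{d-i} [i]$, we also have
$c_{d,k} = c_k$.

\begin{proof}[Proof of Corollary \ref{cor:q}]
The first assertion follows from Theorem \ref{thm:design}.

For the converse we use the standard consequence of the Mayer-Vietoris sequence
that the union of two Cohen-Macaulay complexes of dimension $e$ is
Cohen-Macaulay if their intersection is Cohen-Macaulay of dimension $e - 1$. It
implies that the order ideal of $B_n(q)$ generated by any nonempty set of
hyperplanes is Cohen-Macaulay of rank $n - 1$. This is seen by induction on $n$
and on the number of hyperplanes, since the other hyperplanes meet the last one
in hyperplanes of it.

For $1 \le k \le d$, fix a subspace $U_k$ of codimension $k$ in $\FF_q^d$. Let
$J_k$ be the order ideal of $B_d(q)$ generated by the hyperplanes which contain
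$U_k$. Its complement consists of the subspaces $Y$ with $Y + U_k = \FF_q^d$.
For $\dim Y = j$ there are $\qbin{d-k}{j-k}$ choices of $Y \cap U_k$ and then
$q^{k(d-j)}$ choices of $Y$. So the complement has rank generating polynomial
$R_{d,k}(t)$.

Start with $B_d(q)$ and, for each $k$, attach to it $h_k$ further copies of
$B_d(q)$ along $J_k$. The result is a Cohen-Macaulay $q$-poset $P$ with
$f_P = R_{d,0} + \sum_{k \ge 1} h_k R_{d,k}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:macaulay}]
We have $\eta_k(P) = c_k h_k$ and $\eta_1(P) = n - [d]$. The two inequalities
therefore follow from the two bounds in Theorem \ref{thm:main} (iii), the first
by induction on $k$.

In the poset of subspaces of $\FF_q^m$ of dimension at most $d$, any $j \le d$
atoms have a join. Thus $|X_j| = n^j$, where $n = [m]$, and (\ref{eq:moments})
gives $\eta_k(P) = \pi_k(n)$. This is equality in the first inequality. Both
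sides of the second are asymptotic to $n^{k+1}$.
\end{proof}

Similarly, Theorems \ref{thm:buch} and \ref{thm:design} show that every
Buchsbaum $q$-poset of rank $d$ satisfies
\[
  h_k(P) \ \ge \ q^{\binom{k+1}{2} - kd} \, \qbin{d}{k} \,
  \sum_{i=0}^{k-1} (-1)^{k-1-i} \beta_i \qquad (1 \le k \le d).
\]
For simplicial posets they give the same formula with $q = 1$, which is the
inequality of Novik and Swartz \cite{NS09}.

\subsection{The cubical $h$-vector}
\label{subsec:cubical}

Let $P$ be a cubical poset of rank $d \ge 2$, meaning that every interval
$[\hat{0}, x]$ with $x \ne \hat{0}$ is the face lattice of a cube. Then
$\alpha(x) = 2^{\rho(x) - 1}$ for $x \ne \hat{0}$. Adin's cubical $h$-vector
\cite{Ad96} is determined by $h^{(c)}_0 = 2^{d-1}$ and
\[
  \sum_{i=0}^{d-1} f_i(P) \, u^i \ = \ 2^{1-d} \, \sum_{i=0}^{d-1}
  \big( h^{(c)}_i + h^{(c)}_{i+1} \big) \, u^i (u+2)^{d-1-i}.
\]
Setting $u = -1, -2, -4$ shows that the sums
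$\sum_{x \in P} (-1)^{d - \rho(x)} \alpha(x)^m$ for $m = 0, 1, 2$ are equal to
\[
  2^{1-d} \, h^{(c)}_d, \qquad h^{(c)}_{d-1} + h^{(c)}_d, \qquad
  \sum_{i=0}^{d-1} 2^i \big( h^{(c)}_i + h^{(c)}_{i+1} \big),
\]
respectively. Hence
\[
  \eta^*_1(P) \ = \ h^{(c)}_{d-1} \qquad \text{and} \qquad
  \eta^*_2(P) \ = \ h^{(c)}_0 + 3 \sum_{i=1}^{d-2} 2^{i-1} h^{(c)}_i .
\]
Both numbers are nonnegative if $P$ is Cohen-Macaulay. The first statement is
\cite[Corollary 1.2]{Ath12}. The second involves several entries and does not
give $h^{(c)}_{d-2} \ge 0$. The reason is that two vertices of a cube can span a
face of any dimension, whereas $k$ atoms of a geometric lattice span an element
of rank at most $k$.

We end with a possible sharpening of Theorem \ref{thm:main} (iii). The answer is
affirmative for $k = 1$, by that theorem, and for simplicial complexes, by the
theorems of Stanley and Macaulay.

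\begin{question}
Let $P$ be a Cohen-Macaulay meet-semilattice of rank $d$, let $1 \le k < d$ and
let $y \ge \alpha_d$ be the real number with $\eta_k(P) = \pi_k(y)$. Is
$\eta_{k+1}(P) \le \pi_{k+1}(y)$?
\end{question}

\end{document}
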